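\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\title{A short proof of Hariya's representations\\
for the Hartman--Watson density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\maketitle

\begin{abstract}
Hariya (2019) deduced from Yor's formula (1980) a one-parameter family of
integral representations for the Hartman--Watson density. We obtain the
whole family by applying Cauchy's theorem once, to a single entire function
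on a horizontal strip. The argument needs no residues, auxiliary lemmas or
interchange of integrals. It also gives a three-parameter identity of Hariya
in a few lines.
\end{abstract}

\section{Introduction}\label{s:intro}

Consider a standard Brownian motion $B=\{B_t\}_{t\ge 0}$ on the real line and
its exponential functional $A_t:=\int_0^t e^{2B_s}\,ds$, for whose theory and
applications we refer to \cite{mySI}. A theorem of Yor \cite{yor92} describes
the pair $(B_t,A_t)$ at a fixed time $t>0$:
\begin{align*}
 \pr(B_t\in dx,\,A_t\in dv)
 =\frac1v\exp\left(-\frac{1+e^{2x}}{2v}\right)\Theta(e^x/v,t)\,dx\,dv,
 \quad x\in\R,\ v>0.
\end{align*}
In this formula $\Theta(r,\cdot)$, $r>0$, is the unnormalized Hartman--Watson
density \cite{hw}, that is, the continuous function on $(0,\infty)$
determined by
\begin{align}\label{e:LT}
 \int_0^\infty dt\,e^{-\lambda^2t/2}\,\Theta(r,t)=I_\lambda(r),
 \quad \lambda>0,
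\end{align}
with $I_\lambda$ the modified Bessel function of the first kind. Its
classical expression, also due to Yor \cite{yor80}, reads
\begin{align}\label{e:yor}
 \Theta(r,t)=\frac{r}{2\pi}\,e^{\pi^2/(2t)}\,
 \ex\!\left[e^{-r\cosh B_t}\sinh B_t\,\sin\left(\frac{\pi B_t}{t}\right)\right],
 \quad r,t>0.
\end{align}
Taking \eqref{e:yor} as his starting point, Hariya established the theorem
below. Our purpose is to give a simpler proof of it from the same starting
point.

\begin{thm}[{Hariya \cite[Theorem~1.1]{har}}]\label{t:main}
Let $r>0$ and $t>0$. Then
\begin{align}
 \Theta(r,t)
 &=\frac{r}{\pi}\,e^{\pi^2/(8t)}\,\ex\!\left[\cosh B_t\,\cos(r\sinh B_t)
   \cos\left(\frac{\pi B_t}{2t}\right)\right]\label{e:r1}\\
 &=\frac{r}{\pi}\,e^{\pi^2/(8t)}\,\ex\!\left[\cosh B_t\,\sin(r\sinh B_t)
   \sin\left(\frac{\pi B_t}{2t}\right)\right]\label{e:r2}\\
 &=\frac{r}{2\pi}\,e^{\pi^2/(8t)}\,\ex\!\left[\cosh B_t\,
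   \cos\left(r\sinh B_t-\frac{\pi B_t}{2t}\right)\right].\label{e:r3}
\end{align}
These are the members $\nu=0,\pi/2,\pi/4$ of the following family, which is
valid for all $\nu\in\R$:
\begin{align}\label{e:r4}
 \Theta(r,t)=\frac{r}{\pi}\,e^{\pi^2/(8t)}\,
 \ex\!\left[\cosh B_t\,\cos(r\sinh B_t-\nu)
 \cos\left(\frac{\pi B_t}{2t}-\nu\right)\right].
\end{align}
\end{thm}

The idea is that \eqref{e:yor} and \eqref{e:r4} come from integrating one
entire function along the two lines $\im z=0$ and $\im z=\pi/2$. The parameter
$\nu$ enters through a term that is odd, and so contributes nothing on the
first line.

\begin{rem}\label{r:earlier}
(1) The proof in \cite[Section~2]{har} begins with two identities of
Matsumoto--Yor \cite[Lemmas~3.1 and 3.2]{my2003} for the kernel
$1/\{\cosh(2B_t)+\cosh(2x)\}$, which are obtained there by residue calculus.
A lemma resting on Fubini's theorem and the Fourier transform of the Cauchy
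law converts them into \eqref{e:r1} and, after a differentiation in $r$, into
\eqref{e:r2}. These two are then combined into \eqref{e:r4}. A second route,
in \cite[Section~4]{har}, also uses residues and the same lemma. Our proof
dispenses with all of these steps and reaches \eqref{e:r4} first.

\noindent
(2) The use of Cauchy's theorem on Yor's integral is not new, and the closest
earlier argument is Schr\"oder's \cite[Section~6 of the arXiv version]{sch}.
He inverts \eqref{e:LT} along Hankel-type contours whose two ends lie at
heights $\pm\theta$, and shows that the result does not depend on
$\theta\in[\pi/2,\pi]$. The choice $\theta=\pi$ gives \eqref{e:yor}, and
$\theta=\pi/2$ amounts to \eqref{e:r3}. Pirjol \cite[Section~2]{pir} writes
\eqref{e:yor} as a complex integral over $\R$ and deforms this line to obtain
small-time asymptotics. The first summand of our function \eqref{e:F} is
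essentially the integrand of these two authors. As reported in
\cite[Remark~1.1]{har}, Jakubowski and Wi\'sniewolski \cite{jw} also found
\eqref{e:r3}, from a formula of Alili and Gruet for the law of $A_t$.

\noindent
(3) To pass from \eqref{e:r3} to the other three representations one needs a
further identity, namely
\begin{align}\label{e:zero}
 \ex\!\left[\cosh B_t\,\cos\left(r\sinh B_t+\frac{\pi B_t}{2t}\right)\right]=0,
 \quad r,t>0,
\end{align}
which Hariya obtains as the difference of \eqref{e:r1} and \eqref{e:r2}. What
we add to the works in (2) is the odd second summand of \eqref{e:F}. It
accounts for \eqref{e:zero}, so that one shift of a straight line proves the
full theorem.
\end{rem}

Section~\ref{s:proof} contains the proof. In Section~\ref{s:further} the same
shift is applied to another identity from \cite{har}. The only fact about
$\Theta$ that we use is \eqref{e:yor}; for completeness, the appendix recalls
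its short derivation from \eqref{e:LT}.

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Write $i=\sqrt{-1}$ and let $p_t(z):=(2\pi t)^{-1/2}e^{-z^2/(2t)}$, $z\in\C$,
be the entire extension of the density of $B_t$. Expanding the square gives
\begin{align}\label{e:p}
 p_t(x+iy)=p_t(x)\,e^{y^2/(2t)}\,e^{-ixy/t},\quad x,y\in\R.
\end{align}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Given $\nu\in\R$, define the entire function
\begin{align}\label{e:F}
 F(z):=e^{-r\cosh z}\sinh z\,\bigl\{p_t(z-\pi i)+e^{2i\nu}p_t(z)\bigr\}.
\end{align}
For $z=x+iy$ with $0\le y\le\pi/2$, we have $\re\cosh z=\cosh x\cos y\ge0$ and
$|\sinh z|\le\cosh x$, so $|F(z)|\le 2e^{\pi^2/(2t)}p_t(x)\cosh x$ by
\eqref{e:p}. This bound is integrable and tends to $0$ as $|x|\to\infty$.
Cauchy's theorem on the rectangle $[-L,L]\times[0,\pi/2]$, with $L\to\infty$,
therefore yields
\begin{align}\label{e:shift}
 \int_\R dx\,F(x)=\int_\R dx\,F(x+\pi i/2).
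\end{align}
On the lower line, \eqref{e:p} gives
\begin{align*}
 F(x)=p_t(x)\,e^{-r\cosh x}\sinh x\,
 \bigl\{e^{\pi^2/(2t)}e^{i\pi x/t}+e^{2i\nu}\bigr\}.
\end{align*}
As $\sinh x$ is odd, only the odd part $ie^{\pi^2/(2t)}\sin(\pi x/t)$ of the
braces survives integration. Hence the left-hand side of \eqref{e:shift} is
$2\pi i\,\Theta(r,t)/r$, by \eqref{e:yor}. On the upper line,
$\cosh(x+\pi i/2)=i\sinh x$ and $\sinh(x+\pi i/2)=i\cosh x$, so that
\begin{align*}
 F(x+\pi i/2)
 &=i\,e^{\pi^2/(8t)}p_t(x)\cosh x\;e^{-ir\sinh x}
   \bigl\{e^{i\pi x/(2t)}+e^{2i\nu}e^{-i\pi x/(2t)}\bigr\}\\
 &=2i\,e^{\pi^2/(8t)}p_t(x)\cosh x\;e^{-i(r\sinh x-\nu)}
   \cos\left(\frac{\pi x}{2t}-\nu\right).
\end{align*}
Thus \eqref{e:shift} says that
\begin{align}\label{e:complex}
 \Theta(r,t)=\frac r\pi\,e^{\pi^2/(8t)}\,
 \ex\!\left[\cosh B_t\;e^{-i(r\sinh B_t-\nu)}
 \cos\left(\frac{\pi B_t}{2t}-\nu\right)\right],
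\end{align}
and the real part of this equation is \eqref{e:r4}.

The choices $\nu=0$ and $\nu=\pi/2$ are \eqref{e:r1} and \eqref{e:r2}. The
choice $\nu=\pi/4$ is \eqref{e:r3}, because
$2\cos(a-\pi/4)\cos(b-\pi/4)=\cos(a-b)+\sin(a+b)$, and the last term is odd
in $B_t$ when $a=r\sinh B_t$ and $b=\pi B_t/(2t)$.
\end{proof}

\begin{rem}
(1) It is noted in \cite{har} that \eqref{e:r4} remains true for $\nu\in\C$.
Our proof covers this as well. The derivation of \eqref{e:complex} is the
same for complex $\nu$, with $1+|e^{2i\nu}|$ in place of the factor $2$ in the
bound on $F$. Instead of taking real parts, one then averages
\eqref{e:complex} with its image under $(B_t,\nu)\mapsto(-B_t,-\nu)$.

\noindent
(2) Applied to the odd function $e^{-r\cosh z}\sinh z\;p_t(z)$ alone, the shift
\eqref{e:shift} gives
$0=\ex\bigl[\cosh B_t\,e^{-i\{r\sinh B_t+\pi B_t/(2t)\}}\bigr]$, whose real
part is \eqref{e:zero}.
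\end{rem}

\section{A further application}\label{s:further}

Section~4 of \cite{har} is built around the next identity, from which
additional representations of $\Theta$ are drawn there. It too compares the
two edges of our strip.

\begin{prop}[{Hariya \cite[Proposition~4.1]{har}}]\label{p:three}
If $t>0$, $r,\lambda\ge0$ and $\gamma\in\R$, then
\begin{align*}
 &e^{\pi^2/(8t)}\,\ex\!\left[e^{-r\cosh B_t}
 \cos\left(\frac{\pi B_t}{2t}+\lambda\sinh B_t-\gamma B_t\right)\right]\\
 &\qquad=e^{\pi\gamma/2}\,
 \ex\!\left[e^{-\lambda\cosh B_t}\cos(r\sinh B_t+\gamma B_t)\right].
\end{align*}
\end{prop}

\begin{proof}
Put $G(z):=\exp(-r\cosh z+i\lambda\sinh z-i\gamma z)\,p_t(z-\pi i/2)$. For
$z=x+iy$ with $0\le y\le\pi/2$,
\begin{align*}
 \re(-r\cosh z+i\lambda\sinh z)=-(r\cos y+\lambda\sin y)\cosh x\le0,
\end{align*}
whence $|G(z)|\le e^{\pi|\gamma|/2+\pi^2/(8t)}p_t(x)$. So \eqref{e:shift}
holds with $G$ in place of $F$. The two integrands are
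\begin{align*}
 G(x)&=e^{\pi^2/(8t)}p_t(x)\,e^{-r\cosh x}\,
       e^{i\{\pi x/(2t)+\lambda\sinh x-\gamma x\}},\\
 G(x+\pi i/2)&=e^{\pi\gamma/2}p_t(x)\,e^{-\lambda\cosh x}\,
       e^{-i(r\sinh x+\gamma x)},
\end{align*}
and it remains to take real parts.
\end{proof}

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}

The following derivation of \eqref{e:yor} is Yor's \cite{yor80} (see also
\cite[Appendix~A]{mySI} and \cite{sch}), with the integration by parts moved to
the beginning. For $c\ge0$, let $\Gamma_c$ be the polygonal path from
$\infty-\pi i$ through $c-\pi i$ and $c+\pi i$ to $\infty+\pi i$. We quote
Schl\"afli's integral \cite[Section~6.22]{wat}:
\begin{align}\label{e:schlafli}
 I_\lambda(r)=\frac1{2\pi i}\int_{\Gamma_c}dw\,e^{r\cosh w-\lambda w},
 \quad r,\lambda>0.
\end{align}

\begin{proof}[Proof of \eqref{e:yor}]
Take $c=4$, so that the path lies in the sector $|\arg w|<\pi/4$. In this
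sector $|p_t(w)|\le(2\pi t)^{-1/2}$, and so the resolvent formula of Brownian
motion,
\begin{align*}
 \frac{e^{-\lambda w}}{\lambda}=\int_0^\infty dt\,e^{-\lambda^2t/2}p_t(w),
\end{align*}
extends to it from $w>0$ by analyticity. On the two rays of the path we have
$e^{r\cosh w}=e^{-r\cosh(\re w)}$, so $e^{r\cosh w}\sinh w$ is absolutely
integrable along $\Gamma_4$. Set $h_t(w):=e^{r\cosh w}\sinh w\;p_t(w)$.
Integration by parts in \eqref{e:schlafli} and Fubini's theorem give
\begin{align*}
 I_\lambda(r)
 =\frac r{2\pi i}\int_{\Gamma_4}dw\,e^{r\cosh w}\sinh w\,
   \frac{e^{-\lambda w}}{\lambda}
 =\int_0^\infty dt\,e^{-\lambda^2t/2}\,
   \frac r{2\pi i}\int_{\Gamma_4}dw\,h_t(w).
\end{align*}
The inner integral is continuous in $t>0$ by dominated convergence. Comparing
with \eqref{e:LT} and using the uniqueness of Laplace transforms, we find
$\Theta(r,t)=\frac{r}{2\pi i}\int_{\Gamma_4}dw\,h_t(w)$. Since $h_t$ is entire,
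$\Gamma_4$ may be replaced by $\Gamma_0$. Since $h_t$ is odd, the segment from
$-\pi i$ to $\pi i$ contributes nothing. Therefore, by \eqref{e:p},
\begin{align*}
 \Theta(r,t)
 &=\frac r{2\pi i}\int_0^\infty dx\,\{h_t(x+\pi i)-h_t(x-\pi i)\}\\
 &=\frac r\pi\,e^{\pi^2/(2t)}\int_0^\infty dx\,p_t(x)\,
   e^{-r\cosh x}\sinh x\,\sin\left(\frac{\pi x}{t}\right).
\end{align*}
The last integrand is even, so this is \eqref{e:yor}.
\end{proof}

\end{document}
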